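# Ordering, jumps and counting of Landau levels in cold dense quark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The occupied Landau levels of strange quark matter are studied analytically in the mean-field SU(3) NJL model. At a common chemical potential $\mu\le480$ MeV and for $B\le5.1\times10^{19}$ G, we prove that the levels fill monotonically and that each one opens through a first-order transition, with an explicit lower bound on the density jump. Any running coupling below the constant one moves every threshold strictly downward. At the onset of $s$ quarks, the empirical relation $k_{i,\max}\approx B_i^0/B$ is replaced by $k_{i,\max}=\mathrm{Int}[B_i^0/B-c_i+O(B^{1/2})]$. The offset vanishes for a constant coupling, while $c_d=2.68$ for the usual running coupling. The onset line and the jump of the strange density are obtained through order $B^2$. The weak-field results extend to $\beta$ equilibrium, provided that the onset is continuous at zero field.

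## I. INTRODUCTION

A strong magnetic field arranges quarks in Landau levels, and much of the behavior of magnetized QCD matter follows from how these levels are filled [1]. Wen and Liang [2] studied the filling numerically in the SU(3) Nambu–Jona-Lasinio (NJL) model. They located the onset of $s$ quarks and found that one particular running coupling lowers it. Just below the onset they observed that $k_{i,\max}\approx B_i^0/B$, with $B_d^0=5\times10^{19}$ G.

A similar dependence was later found numerically in a quasiparticle model [3], and fields that confine quarks to the lowest levels were derived in Ref. [4]. Cascades of transitions between Landau levels were found by Ebert et al. [5] and mapped numerically in Refs. [6–9], where some work includes charge neutrality. The three-flavor phase diagram of Ref. [7] stops below the strange threshold. For electrons coupled to a boson field, Gu, Torrens and Lian [10] explained by a local expansion why the opening of a level is of first order. Their mechanism, a $3/2$ power in the potential at a band edge, also operates here.

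In this work we prove statements about the global ground state of the three-flavor model, including the 't Hooft interaction. Theorems 1 and 2 order the thresholds and bound the jumps, without any expansion in $B$. Theorem 3 derives the inverse law with its corrections and gives the onset line. To our knowledge these results are new. We use Topkis's comparison argument [11] and the Hurwitz zeta representation of Landau sums [12]. The competition between magnetic catalysis and binding at an onset is known from nuclear matter [13].

Section II sets up the model and a variational principle. Section III contains the results, which are evaluated at a common chemical potential and then in $\beta$ equilibrium. Section IV is a summary.

## II. THERMODYNAMICS OF MAGNETIZED QUARK MATTER IN THE SU(3) NJL MODEL

The Lagrangian density is

$$\mathcal L=\bar\psi(i\gamma^\mu D_\mu-m)\psi+G\sum_{a=0}^8[(\bar\psi\lambda_a\psi)^2+(\bar\psi i\gamma_5\lambda_a\psi)^2]-K\sum_\pm\det[\bar\psi(1\pm\gamma_5)\psi].$$

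We work at zero temperature in a uniform external field, with homogeneous condensates $\sigma_i=-\langle\bar\psi_i\psi_i\rangle$. The gap equations and the thermodynamic potential are [14]

$$M_i=m_i+4G\sigma_i+2K\sigma_j\sigma_l,\qquad \sigma_i=S_i(M_i)\equiv-\partial\omega_i/\partial M_i, \tag{1}$$

$$\Omega=\sum_i(\omega_i+2G\sigma_i^2)+4K\sigma_u\sigma_d\sigma_s . \tag{2}$$

Here $(i,j,l)$ is a permutation of the flavors, and $\omega_i$ is the sum of the vacuum, magnetic and medium terms used in Ref. [2]. A *ground state* is a solution with nonnegative masses and the lowest $\Omega$.

For one flavor put $\kappa=3/(2\pi^2)$, $h=2|q|B$ and $E=\sqrt{p^2+M^2}$. The highest level is $k_{\max}=\mathrm{Int}\,\nu$, where $\nu=(\mu^2-M^2)/h$. For level $k$ define

$$D_k=(2-\delta_{k0})\frac{\kappa h}{2},\qquad p_k=\sqrt{\mu^2-M^2-kh},\qquad \theta_k=\operatorname{artanh}\frac{p_k}{\mu},$$

with $p_k=0$ if the level is empty. We also write $p_F=p_0$. The level holds the density $D_kp_k$ and contributes to $\omega$ the term

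$$w_k=-\tfrac12D_k\mu^2(\tanh\theta_k-\theta_k\operatorname{sech}^2\theta_k)\le0,\qquad \partial_Mw_k=D_kM\theta_k . \tag{3}$$

Thus $S=S^{\rm D}-\sum_kD_kM\theta_k$, where the Dirac sea gives

$$S^{\rm D}=2\kappa M\!\int_0^\Lambda\!\frac{p^2dp}{E}+\frac{\kappa Mh}{2}f\Big(\frac{M^2}{h}\Big),\qquad f(x)=\frac12\int_0^\infty\!\Big(\coth\frac t2-\frac2t\Big)e^{-xt}\frac{dt}{t}. \tag{4}$$

This is Binet's form of the usual $\ln\Gamma$ expression [15]. It implies $0<f\le1/(12x)$ and $|f'|\le1/(12x^2)$.

The excess of Landau states over continuum states is described by

$$N(p)=h^{3/2}Z(p^2/h),\qquad Z(\nu)=\tfrac12\sqrt\nu+\sum_{1\le k\le\nu}\sqrt{\nu-k}-\tfrac23\nu^{3/2}.$$

Writing $1/E$ as a Laplace transform in $E^2$ gives $\int_0^\infty dN/E=(h/2)f(M^2/h)$. With a superscript $(0)$ for zero-field values, we therefore have

$$n=n^{(0)}+\kappa N(p_F),\qquad S=S^{(0)}+\kappa M\int_{p_F}^\infty\frac{dN}{E}. \tag{5}$$

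The function $Z$ is the error of the trapezoidal rule for $\sqrt{\nu-t}$. The incomplete cell contributes at most $1/6$, and each complete cell contributes a negative amount by concavity. Hence $Z(\nu+n)$ decreases with the integer $n$. By the Euler–Maclaurin formula and Hurwitz's series [15], its limit is

$$\tilde\zeta(\nu)=\zeta(-\tfrac12,\nu-\mathrm{Int}\,\nu)=\frac1{2\sqrt2\,\pi}\sum_{n\ge1}\frac{\sin(2\pi n\nu-\pi/4)}{n^{3/2}},$$

and

$$\tilde\zeta\le Z\le\tfrac16,\qquad Z=\tilde\zeta+\frac{1}{24\sqrt\nu}+O(\nu^{-5/2}). \tag{6}$$

The integral of $\tilde\zeta$ over any interval is bounded in modulus by $\zeta(5/2)/(2\sqrt2\pi^2)<1/20$.

As in Ref. [2], we take $\Lambda=602.3$ MeV, $m_u=m_d=5.5$ MeV, $m_s=140.7$ MeV, $G\Lambda^2=1.835$ and $K\Lambda^5=12.36$ [16]. The running coupling used there is [17]

$$G_B=G/\ln(\mathrm e+eB/\Lambda_{\rm QCD}^2),\qquad\Lambda_{\rm QCD}=300\ \text{MeV}. \tag{7}$$

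The value $eB=1\ {\rm GeV}^2$ corresponds to $1.69\times10^{20}$ G.

We need $\omega$ to be concave in $M$, which is not automatic in this regularization. Let $R$ be the derivative of $S$ at fixed Fermi momenta, so that

$$S'=R+\sum_{\rm occ}\frac{D_kM^2}{\mu p_k},\qquad R=\frac{dS^{\rm D}}{dM}-\sum_kD_k\int_0^{p_k}\frac{(p^2+kh)\,dp}{(p^2+kh+M^2)^{3/2}} . \tag{8}$$

**Lemma 1.** Let $0\le\mu_i\le0.8\Lambda$ and $eB\le5\Lambda^2/6$. Put $\bar M=1.4\Lambda$ and $\bar\sigma=0.107\Lambda^3$. Then every flavor satisfies

$$R>0\ \text{ on }(0,\bar M],\qquad S^{\rm D}\le\bar\sigma\ \text{ for all }M,\qquad m_i+4G\bar\sigma+2K\bar\sigma^2<\bar M. \tag{9}$$

*Proof.* Set $\Lambda=1$ and $z=M^2$, and note that $h\le10/9$. Since $R$ decreases with $\mu$, it suffices to take $\mu=0.8$.

For $z\le0.64$, Eq. (5) gives, in the variable $t=E^2$,

$$\frac R\kappa=\int_{0.64}^{1+z}\Big(1-\frac zt\Big)^{3/2}dt+\int_{0.64}^\infty u\,dN,\qquad u=\frac{t-z}{t^{3/2}} .$$

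The tangent inequality $x^{3/2}\ge\frac98x-\frac{27}{128}$ bounds the first integral from below by

$$\tfrac{117}{128}(0.36+z)-\tfrac98z\ln\frac{1+z}{0.64}.$$

This function is concave. It exceeds $0.329$ at $z=0$ and $0.236$ at $z=0.64$.

Integrate the second integral by parts. By Eq. (6), the boundary term and the region where $u$ rises give at least $-Wh^{3/2}/6$, where

$$W=\max_{t\ge0.64}u\le(1-z/1.92)/0.8 .$$

Where $u$ falls, $-u'=(t-3z)/(2t^{5/2})$ has a single maximum and is at most $1/(2\mu^3)$. Its superlevel sets are therefore intervals, and on each of them $\int N\,dt\ge-h^{5/2}/20$. This region gives at least $-h^{5/2}/(40\mu^3)$.

The total loss is bounded by a linear function of $z$, which is below $0.308$ at $z=0$ and $0.227$ at $z=0.64$. Hence $R>0$ for $z\le0.64$. For $0.64\le z\le1.96$ there is no Fermi sea, and Eq. (4) gives

$$R/\kappa\ge0.4(1+z)^{-3/2}-h^2/(12z)>0.$$

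Taking $\mu=0$ shows that $S^{\rm D}$ increases up to $\bar M$. For $M\ge\bar M$ we have $S^{\rm D}\le\pi^{-2}+\kappa h^2/(24\bar M)<0.107$. Finally, $m_s+4G\bar\sigma+2K\bar\sigma^2<1.31$. ∎

The lemma covers $\mu\le481$ MeV and $B\le5.1\times10^{19}$ G, and it remains true for smaller couplings. Lemma 2 and Theorems 1 and 2 use only Eq. (9), with $\mu_i<\bar M$ and $m_i>0$. They hold for any other parameters with these properties.

**Lemma 2.** The ground states are the minimizers, on the box $0\le\sigma_i\le S_i(\bar M)$, of

$$F(\sigma)=\sum_i\Big\{\max_{0\le M\le\bar M}[\omega_i(M)+(M-m_i)\sigma_i]-2G\sigma_i^2\Big\}-2K\sigma_u\sigma_d\sigma_s . \tag{10}$$

*Proof.* Each $S_i$ increases from $S_i(0)=0$, so the maximum is attained at $M=S_i^{-1}(\sigma_i)$. Therefore

$$\partial F/\partial\sigma_i=S_i^{-1}(\sigma_i)-m_i-4G\sigma_i-2K\sigma_j\sigma_l . \tag{11}$$

This is negative on the lower face of the box and, by Eq. (9), positive on the upper face. Minimizers are thus interior and solve Eq. (1). Conversely, Eq. (9) places every solution of Eq. (1) in the box, and substitution gives $F=\Omega$ on solutions. ∎

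## III. RESULTS AND DISCUSSION

### A. Ordering of the Landau levels

If several ground states coexist, we select the one with the smallest condensates. Its existence is part of the next proof.

**Theorem 1.** At fixed $B$, let $\mu_i'\ge\mu_i$, $0<G'\le G$ and $0\le K'\le K$. Then $\sigma_i'\le\sigma_i$, $M_i'\le M_i$ and $p'_{i,k}\ge p_{i,k}$ for every flavor and level. If $G'<G$, this holds for every choice of the two ground states.

*Proof.* Let $\vee$ and $\wedge$ denote the componentwise maximum and minimum. The mixed second derivatives of $F$ are $-2K\sigma_l\le0$, so

$$F(\sigma\vee\sigma')+F(\sigma\wedge\sigma')\le F(\sigma)+F(\sigma').$$

Let $F'$ be the function with primed parameters, which is defined on the same box. Since $S_i$ does not increase with $\mu_i$, Eq. (11) shows that $F'-F$ is nondecreasing in each variable. For minimizers $\sigma$ of $F$ and $\sigma'$ of $F'$ we get

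$$0\le F(\sigma\vee\sigma')-F(\sigma)\le F(\sigma')-F(\sigma\wedge\sigma')\le F'(\sigma')-F'(\sigma\wedge\sigma')\le0 .$$

All these inequalities are equalities, so $\sigma\wedge\sigma'$ minimizes $F'$.

For $F'=F$, this shows that the compact set of minimizers has a smallest element. In general it shows that the smallest $\sigma'$ satisfies $\sigma'\le\sigma$. If $G'<G$, then $F'-F$ is strictly increasing, which forces $\sigma'=\sigma\wedge\sigma'$ for any choice. The masses follow from Eq. (1), and the momenta from their definition. ∎

### B. Forbidden windows and first-order steps

**Theorem 2.** In a ground state no level lies exactly at its threshold $\mu^2=M^2+kh$. Every occupied level satisfies

$$p_k\ge\mu\tanh\frac{6GD_kM^2}{\mu^2}. \tag{12}$$

*Proof.* Fix the other two condensates, and put

$$\tilde m=m_i+2K\sigma_j\sigma_l,\qquad V(M)=\omega(M)+\frac{(M-\tilde m)^2}{8G}.$$

At $\sigma_i=S(M)$, the part of $F$ that depends on $\sigma_i$ is $\omega+(M-\tilde m)S-2GS^2$. This is at most $V(M)$, with equality at the ground state. The ground-state mass therefore minimizes $V$ on $[0,\bar M]$.

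By Eqs. (8) and (9), $\omega-w_k$ is concave. Bound it by its tangent at the ground state and use $V'=0$. With $\rho=D_kM\theta_k$, this gives

$$0\le V(M+x)-V(M)\le w_k(M+x)-w_k(M)-\rho x+\frac{x^2}{8G}. \tag{13}$$

At a threshold, $\rho=w_k(M)=0$. For small negative $x$, $w_k(M+x)$ is then negative and of order $|x|^{3/2}$, which contradicts Eq. (13).

For an occupied level take $x=4G\rho$. This is allowed because $M+x\le\tilde m+4GS^{\rm D}<\bar M$. Since $w_k\le0$, we find

$$2GD_k^2M^2\theta_k^2\le-w_k(M)=D_k\mu^2\int_0^{\theta_k}t\tanh t\,\operatorname{sech}^2t\,dt\le\tfrac13D_k\mu^2\theta_k^3 .$$

Thus $\theta_k\ge6GD_kM^2/\mu^2$. ∎

At a common chemical potential, Theorem 1 shows that each level has a single threshold $\mu_{i,k}(G)$, above which it stays occupied. We consider thresholds inside the range of Lemma 1.

**Corollary.** For $B>0$, every threshold is a first-order transition, with

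$$n_i^+-n_i^-\ge D_k\,\mu\tanh\frac{6GD_k(M_i^+)^2}{\mu^2}>0 , \tag{14}$$

where $\pm$ label the two sides. Moreover, $\mu_{i,k}(G')<\mu_{i,k}(G)$ whenever $G'<G$.

*Proof.* The two one-sided limits exist by Theorem 1, and they are ground states because $F$ is continuous. The level is empty in the lower limit and obeys Eq. (12) in the upper one, where $M_i^+\ge m_i$. No other Fermi momentum decreases, which proves Eq. (14).

By the last statement of Theorem 1, the level is occupied in *every* ground state with coupling $G'$ at $\mu=\mu_{i,k}(G)$. If $\mu_{i,k}(G')\ge\mu_{i,k}(G)$, the limit from below would give such a state with the level empty. ∎

The broadening of the three-flavor region seen in Ref. [2] therefore holds for every running coupling below $G$. The condition $\mu=M_s$ is never met in a ground state: strange quarks appear while $\mu$ is still below their mass in two-flavor matter.

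For the lowest strange level, $M_s=\mu/\cosh\theta_0$, and Eq. (12) becomes

$$\theta_0\cosh^2\theta_0\ge3G\,eB/\pi^2 .$$

This contains no parameter other than $G$. Whenever strange quarks are present, their Fermi velocity $\tanh\theta_0$ exceeds $0.089$ at $10^{19}$ G and $0.37$ at $5\times10^{19}$ G, for the constant coupling.

### C. The onset line and the inverse law

We treat two settings together. At a common chemical potential, let $y=(M_u,M_d,M_s)$. In $\beta$ equilibrium we append $\mu_e$ to $y$, set $\mu_u=\mu-\frac23\mu_e$ and $\mu_d=\mu_s=\mu+\frac13\mu_e$, and add free electrons, for which $\kappa=1/(2\pi^2)$.

The matrix $\partial M_i/\partial\sigma_j$ obtained from the first relation in Eq. (1) is diagonally dominant. The interaction terms in Eq. (2) are therefore a smooth function of the masses. The gap and neutrality equations then read $\nabla_y\Omega=0$.

Write $\Omega_0+r$ for the potential without the strange Fermi sea, where $\Omega_0$ is its zero-field value. Define

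$$\delta=\mu_s-M_s=\mu+\ell\cdot y,$$

where $\ell$ is a constant vector. We assume that the zero-field onset is continuous, in the following sense.

**(H)** At $B=0$ and $\mu=\mu_0$ there is a unique ground state $y_0$. It has $\delta=0$, $M_s=M_0>0$, and $p_F>0$ for all other species. It is a nondegenerate minimum in the masses, after $\mu_e$ is eliminated by neutrality. Along the two-flavor branch, $d\delta/d\mu>0$.

Section III D proves (H) at a common chemical potential. At $y_0$ define

$$H=\nabla^2\Omega_0,\qquad g=\ell^TH^{-1}\ell,\qquad B_j^0=\frac{\mu_j^2-M_j^2}{2|q_j|}.$$

Let $\mu_c(B)$ be the lowest $\mu$ near $\mu_0$ at which strange quarks appear. Let $y^-$ and $y^+$ be the limiting ground states on its two-flavor and three-flavor sides. The coupling may be constant or any smooth function $G_B$ with $G_0=G$.

**Theorem 3.** Assume (H) and let $B\to0$.

(a) Strange quarks enter in their lowest level. On the two-flavor side, for each species $j=u,d$ and for electrons if present,

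$$k_{j,\max}=\mathrm{Int}\Big[\frac{B_j^0}{B}-c_j+O(B^{1/2})\Big],\qquad c_j=-\frac{\partial B_j^0}{\partial G}\,\frac{dG_B}{dB}\Big|_{B=0}. \tag{15}$$

(b) Let $d$ be the smallest distance of these $\nu_j$ from the integers, and suppose that $\epsilon=(B/d)^{1/2}\to0$. If $g<0$, the onset is continuous. If $g>0$, it is of first order, with

$$n_s^+=\tfrac32\,gM_0D^2,\qquad \delta^-=-\tfrac38\,g^2M_0D^2,\qquad D=\frac{eB}{2\pi^2}, \tag{16}$$

up to relative errors $O(\epsilon)$.

*Proof.* First take a constant coupling. Let $\Delta n$ and $\Delta S$ denote the field corrections in Eq. (5), so that

$$\nabla r=-\sum_j(\Delta S_j\nabla M_j+\Delta n_j\nabla\mu_j).$$

For a species with $p_F>0$, insert Eq. (6) and integrate by parts:

$$\begin{aligned}\Delta n&=\kappa\Big[h^{3/2}\tilde\zeta(\nu)+\frac{h^2}{24p_F}\Big]+O(B^{5/2}),\\ \Delta S&=-\kappa M\Big[\frac{h^{3/2}\tilde\zeta(\nu)}{\mu}+\frac{h^2}{24p_F(\mu+p_F)}\Big]+O(B^{5/2}).\end{aligned} \tag{17}$$

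For the strange Dirac sea, Eq. (4) gives $\Delta S_s=\kappa h^2/(24M_s)+O(B^4)$. The only singularities of $Z$ are square roots at the integers, so

$$\nabla r=O(B^{3/2}),\qquad|\nabla r(y)-\nabla r(y')|\le CB|y-y'|^{1/2}. \tag{18}$$

The gradient of the strange Fermi sea is bounded by $Cn_s$. Also $n_s\le C(\delta^{3/2}+B\delta^{1/2})$, because $Z\le\frac12\sqrt\nu$.

The solutions form a bounded set, and the equations converge uniformly as $B\to0$. By (H), for small $B$ and $|\mu-\mu_0|$ the ground state is the minimum over a small neighborhood of $y_0$. Its potential is therefore continuous in $\mu$. Since $\delta$ changes sign at $\mu_0$ for $B=0$, we have $\mu_c\to\mu_0$.

Put $\eta=|y^+-y^-|$. From $\delta^-\le0\le\delta^+$ we get $|\delta^\pm|\le C\eta$. Subtract the stationarity equations for $y^+$ and $y^-$. The invertibility of $H$ and Eq. (18) give

$$\eta\le C(B\eta^{1/2}+\eta^{3/2}).$$

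As $\eta\to0$, this implies $\eta=O(B^2)$ and $\delta^\pm=O(B^2)$. Hence $\nu_s=O(B)$, and only the lowest strange level can be occupied.

By (H), the map $(y,\mu)\mapsto(\nabla\Omega_0,\delta)$ has an invertible Jacobian. Thus $\Delta y=y^--y_0$ and $\Delta\mu=\mu_c-\mu_0$ are $O(B^{3/2})$, and they satisfy

$$H\Delta y+(\partial_\mu\nabla\Omega_0)\Delta\mu=-\nabla r+O(B^3),\qquad\Delta\mu+\ell\cdot\Delta y=\delta^- . \tag{19}$$

This gives $\nu_j=B_j^0/B+O(B^{1/2})$. The hypothesis and the estimates are stable under small changes of $G$. Replacing $G$ by $G_B$ and expanding $B_j^0$ proves (a).

For (b), each $\nu_j$ changes by $O(B)\ll d$ within a distance $O(B^2)$ of $y^-$. In that region $\Omega_0+r$ is smooth, its Hessian is $H+O(\epsilon)$, and $y^-$ is its only stationary point.

A strange density $n=Dp_0$ adds the term $w_0=-\frac23n\delta$, whose gradient is $-n\ell$. It shifts the stationary point by $nH^{-1}\ell$. With relative errors $O(\epsilon)$ in each term, a solution with $n>0$ therefore obeys

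$$\delta=\delta^-+gn=\frac{n^2}{2M_0D^2},\qquad\Omega-\Omega(y^-)=\tfrac12gn^2-\tfrac23n\delta . \tag{20}$$

If $y^+\ne y^-$, equality of the two potentials gives $\delta^+=\frac34gn$. This requires $g>0$ and yields Eq. (16).

If $y^+=y^-$, then $\delta^-=0$. For $g>0$, the first equation in (20) has the simple root $n=2gM_0D^2$. The root survives the errors by the intermediate value theorem. Its potential is lower by $gn^2/6$, which contradicts $y^-$ being a ground state. ∎

Equation (15) fixes the integer $k_{j,\max}$ exactly, unless $B_j^0/B-c_j$ lies within $O(B^{1/2})$ of an integer. For the fields in part (b), Eqs. (16), (17) and (19) determine the onset line through order $B^2$.

### D. Common chemical potential

We first verify (H). Set $\Lambda=1$, $B=0$, $z=M^2$ and $E_\Lambda=\sqrt{1+z}$, and write $S=\kappa MJ(z)$. For $M\le\mu$,

$$J=E_\Lambda-\mu p_F-z\ln\frac{1+E_\Lambda}{\mu+p_F},\qquad J'=\frac1{E_\Lambda}-\ln\frac{1+E_\Lambda}{\mu+p_F}.$$

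Thus $J$ is concave for $M\le\mu$. For $M\ge\mu$ it decreases.

Take $m_u=m_d=0$ first. The equation $M=m_s+4GS^{\rm D}(M)$ has the root $M_0=0.7684$, that is, $462.8$ MeV. At $\mu=M_0$,

$$J(0)=0.4096,\quad J(0.65^2)=0.6154,\quad J(\mu^2)=0.6239,\quad J'(0.65^2)=0.2172 .$$

The tangent at $0.65^2$ gives $J<0.652$. Since $\sigma_s\le\pi^{-2}$, the larger light mass obeys $M\le m_u+0.976M$, so both light masses vanish.

The strange equation is then $m_s/M+4G\kappa J=1$. Bound $J$ from below by its chords through the three listed points. The resulting bound on the left side exceeds $1.04$ for $M\le0.65$, and it decreases to $1$ with slope below $-0.3$ on $[0.65,\mu]$. Beyond $\mu$ the left side decreases further. Hence $M_s=\mu$ is the only solution.

For $m_u=m_d=5.5$ MeV, the same inequality gives $M_{u,d}<0.4$. Two applications of the tangent bound $J\le0.41+0.74z$ reduce this to $0.025$. At fixed $\sigma_s$ the light equations are then a contraction. The term $2K\sigma_u\sigma_d$ is below $10^{-4}$ and its slope in $M_s$ is below $10^{-3}$, so the margins above survive.

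In both cases the rows of $(\partial M_i/\partial\sigma_j)S_j'$ sum to less than $0.7$, so $H$ is positive definite. Also, $M_s$ does not increase with $\mu$. This proves (H), with $g>0$.

For closed formulas we now set the light current masses to zero. The light dynamical masses then remain zero in a weak field, $H$ is block diagonal, and

$$g=\chi\equiv\frac{4G}{1-4G\,dS^{\rm D}/dM}=29.7\ {\rm GeV}^{-2},\qquad eB_d^0=\tfrac32M_0^2 .$$

On the two-flavor side, $M_s=M_0+\chi\Delta S_s$ through order $B^2$. Adding $\delta^-$ gives the onset line for a constant coupling:

$$\mu_s^c=M_0+\Big[\frac{\chi}{36\pi^2M_0}-\frac{3g^2M_0}{32\pi^4}\Big](eB)^2+o(B^2). \tag{21}$$

The first term in the bracket is magnetic catalysis, and the second is binding in the lowest level. The coefficient of $B^2$ is negative exactly when

$$g^2M_0^2/\chi>8\pi^2/27\approx2.92. \tag{22}$$

Here the left side is $6.36$. With $B_{19}=B/(10^{19}\,{\rm G})$, Eq. (21) gives

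$$\nu_d=B_d^0/B-0.017B_{19}+o(B).$$

The small coefficient accounts for the accuracy of the fit in Ref. [2]. For the running coupling (7), differentiation of the gap equation gives

$$c_d=\frac{3M_0\,\chi\,(M_0-m_s)}{4G\,\mathrm e\,\Lambda_{\rm QCD}^2}=2.68 . \tag{23}$$

The uncorrected inverse law then overcounts the $d$ levels by two or three, however weak the field is.

Equation (16) also tests the bound (12). It gives $p_0=\frac32\chi DM_0$ at the onset, whereas the bound gives $6GDM_0$. The bound thus has the correct power of $B$ and reaches 68% of the true value.

### E. $\beta$ equilibrium

Here we assume (H) rather than prove it. It is the behavior found numerically at zero field with these parameters [18].

For massless $u$ and $d$ quarks and electrons, neutrality at the onset requires $2a^3=1+(1-a)^3$, where $a=\mu_u/\mu_d$. Thus $a=0.796$, and

$$B_u^0=\tfrac12a^2B_d^0,\qquad B_e^0=\tfrac13(1-a)^2B_d^0,\qquad c_j=c_dB_j^0/B_d^0 .$$

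The $\mu_e\mu_e$ entry of $H$ is $-\chi_Q$, where $\chi_Q$ is the charge susceptibility. Therefore

$$g=\chi-\frac1{9\chi_Q},\qquad\chi_Q=\frac{M_0^2}{\pi^2}\Big[\tfrac43a^2+\tfrac13+(1-a)^2\Big]. \tag{24}$$

Neutrality acts as a repulsion, but $g$ remains positive. The onset is still of first order, and Eq. (21) holds with this $g$. The left side of Eq. (22) is now $4.69$, so the field again lowers $\mu_s^c$.

Since $\mu_d$ has no term of order $B^{3/2}$, linearizing the neutrality condition with Eq. (17) gives the oscillating correction explicitly:

$$\nu_u=\frac{B_u^0}{B}-c_u-\frac{a\,\big[4\sqrt2\,\tilde\zeta(\nu_u)-\tilde\zeta(\nu_d)-3\sqrt3\,\tilde\zeta(\nu_e)\big]}{4a^2+2(1-a)^2}\sqrt{\frac B{B_d^0}}+O(B). \tag{25}$$

These expansions need many occupied electron levels, that is, $B\ll B_e^0=7.5\times10^{17}$ G.

Table I collects the coefficients. The scales $B_d^0$ and, in $\beta$ equilibrium, $B_u^0$ are close to the values $5\times10^{19}$ G and $1.7\times10^{19}$ G fitted in Ref. [2].

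**TABLE I.** Weak-field coefficients at the strange onset for massless light species, evaluated from the formulas above. The last two rows are for the constant coupling.

| | Common $\mu$ | $\beta$ equilibrium |
|---|---|---|
| $B_d^0$ ($10^{19}$ G) | 5.43 | 5.43 |
| $B_u^0$ ($10^{19}$ G) | 2.72 | 1.72 |
| $c_d,\ c_u$ for the coupling (7) | 2.68, 1.34 | 2.68, 0.85 |
| $g$ (GeV$^{-2}$) | 29.7 | 25.5 |
| $(\mu_s^c-M_0)/B_{19}^2$ (MeV) | $-0.74$ | $-0.38$ |
| $n_s^+/B_{19}^2$ (fm$^{-3}$) | 0.024 | 0.021 |

## IV. SUMMARY

We have derived the Landau level structure of cold quark matter from the global ground state of the SU(3) NJL model. At a common chemical potential, each level opens once, with a Fermi momentum no smaller than the bound (12). Every threshold is therefore of first order, and it moves strictly downward when the coupling is reduced. These statements hold for $\mu\le480$ MeV and $0<B\le5.1\times10^{19}$ G.

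At the strange onset, the inverse law becomes the integer formula (15), in which a running coupling leaves a finite offset. The onset line and the jump of the strange density are given by Eqs. (16), (19) and (21). Equation (22) decides whether a weak field widens the three-flavor region at constant coupling.

All results refer to homogeneous mean-field states without pairing. Theorems 1 and 2 are not claimed under local neutrality. Theorem 3 is asymptotic, and we have not computed the constants in its remainders. Its application to $\beta$ equilibrium rests on the zero-field hypothesis (H).
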